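\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\spann}{span}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cont}{\mathfrak c}
\newcommand{\Gur}{Gurari\u{\i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Nonseparable \Gur\ spaces]{Density, rotundity and projections in nonseparable \Gur\ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that a Banach space of universal disposition for finite-dimensional spaces (a strong \Gur\ space) of density $\aleph_\omega$ exists if and only if $\aleph_\omega$ is above the continuum and is not a strong limit cardinal. Under the singular cardinal hypothesis we determine all the densities of these spaces. We also construct a strong \Gur\ space inside $\ell_\infty$, which therefore has an equivalent rotund norm. On the other hand, every separable quotient of a strong \Gur\ space has separable dual, so none of these spaces has the separable complementation property. Finally, we obtain Hilbert generated \Gur\ spaces with a monotone transfinite basis in every density. These results answer four questions of Garbuli\'nska and Kubi\'s, and a fifth one in density $\aleph_1$.
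\end{abstract}

\section{Introduction}

Spaces of universal disposition were introduced by V.~I.~\Gur\ \cite{gur} in connection with Mazur's rotation problem. A Banach space $X$ is a \emph{\Gur\ space} if, for every finite-dimensional subspace $E$ of $X$, every finite-dimensional normed space $F\supseteq E$ and every $\varepsilon>0$, there is an operator $u:F\to X$ which is the identity on $E$ and satisfies
$$(1-\varepsilon)\|y\|\leq\|uy\|\leq(1+\varepsilon)\|y\|\qquad(y\in F).$$
If $u$ can always be taken isometric, then $X$ is said to be \emph{of universal disposition for finite-dimensional spaces}, or a \emph{strong \Gur\ space}.

The separable case is well understood. There is a separable \Gur\ space \cite{gur}, and W.~Lusky \cite{lus} proved that it is unique up to isometry. \Gur\ showed that no separable space is of universal disposition and conjectured that nonseparable ones exist. Such spaces were constructed by A.~Avil\'es, F.~Cabello S\'anchez, J.~M.~F.~Castillo, M.~Gonz\'alez and Y.~Moreno \cite{accgm}, whose method of iterated push-outs gives examples of every infinite density $\kappa$ with $\kappa^\omega=\kappa$. I.~Ben Yaacov and C.~W.~Henson \cite[Corollary 7.3]{byh} proved that the density is always at least the continuum $\cont$ (see also \cite{cgk}).

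J.~Garbuli\'nska and W.~Kubi\'s \cite{gk} studied the structure of the nonseparable spaces. They built a \Gur\ space of density $\aleph_1$ with a projectional resolution of the identity (PRI). They also proved that a strong \Gur\ space has no skeleton of $1$-complemented separable subspaces, so that it is never weakly compactly generated (WCG). Their paper closes with a list of problems. The first is settled by the lower bound just quoted, and the next five are as follows, with the numbering of the arXiv version.
\begin{itemize}
\item[(7.2)] If $\cont<\aleph_\omega$, is there a strong \Gur\ space of density $\aleph_\omega$?
\item[(7.3)] Is there a \Gur\ space of density $\aleph_1$ with a monotone transfinite Schauder basis?
\item[(7.4)] Can a strong \Gur\ space be isomorphic to a space with a PRI?
\item[(7.5)] Is there a nonseparable \Gur\ space which is WCG, or at least weakly Lindel\"of determined?
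\item[(7.6)] Can a strong \Gur\ space have an equivalent rotund norm?
\end{itemize}
The purpose of this paper is to answer (7.2), (7.3), (7.5) and (7.6), and to make progress on (7.4).

Section \ref{sec:prelim} collects the tools. In Section \ref{sec:main} we show that the answer to (7.2) is affirmative exactly when $\aleph_\omega$ is not a strong limit cardinal (Theorem \ref{th:density}). Hence it is independent of ZFC, even together with the continuum hypothesis. Under the singular cardinal hypothesis (SCH), the same theorem describes all the possible densities. Next we find a strong \Gur\ space which is a subspace of $\ell_\infty$ (Theorem \ref{th:linfty}), and this gives an affirmative answer to (7.6). We then prove that every separable quotient of a strong \Gur\ space has separable dual (Theorem \ref{th:quotients}). Thus the obstruction to projections found in \cite{gk} is of an isomorphic nature, and (7.4) has a negative answer in density $\aleph_1$. In density $\aleph_\omega$ the answer is consistently affirmative (Example \ref{ex:pri}). We do not know whether there is an example for (7.4) in ZFC.

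Section \ref{sec:wcg} deals with (7.3) and (7.5), both of which have affirmative answers in every density. More generally, every Lindenstrauss space is $1$-complemented in a \Gur\ space, with a Hilbert generated complement (Theorem \ref{th:wcg}).

\section{Preliminaries}\label{sec:prelim}

All spaces are real. We write $B_X$ for the closed unit ball of $X$ and $\dens(X)$ for its density character. A \emph{contraction} is an operator of norm at most one, and $\ell_2^2$ is the Euclidean plane. The space $X$ is \emph{Hilbert generated} if there is an operator from a Hilbert space into $X$ with dense range; such a space is WCG. It has the \emph{separable complementation property} if each separable subspace lies in a complemented separable subspace. A \emph{PRI} on a space $X$ of density $\kappa$ is a family $(P_\alpha)_{\omega\leq\alpha\leq\kappa}$ of contractive projections, not necessarily distinct, such that $P_\kappa=I$, $P_\alpha P_\beta=P_{\min\{\alpha,\beta\}}$, $\dens(P_\alpha X)\leq|\alpha|$, and $\alpha\mapsto P_\alpha x$ is continuous for every $x\in X$.

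A cardinal $\mu$ is a \emph{strong limit} if $2^\nu<\mu$ for every $\nu<\mu$. If it also has countable cofinality, then $\mu^\omega=2^\mu$. We shall use that $\theta^\omega=\theta$ for every cardinal $\theta\geq\cont$ of uncountable cofinality, provided that $\theta<\aleph_\omega$ or that SCH holds. These facts are in \cite[Chapter 5]{jech}.

We call $X$ \emph{finitely injective} if, whenever $E\subseteq F$ are finite-dimensional, every operator $E\to X$ has an extension $F\to X$ of the same norm. The push-out construction shows that strong \Gur\ spaces are finitely injective (see \cite{accgm,gk}). A \emph{Lindenstrauss space} is a space whose dual is isometric to some $L_1(\mu)$. By \cite{lin}, these are the spaces for which the extensions above exist with the norm increased by a factor $1+\varepsilon$, for every $\varepsilon>0$. In particular, finitely injective spaces are Lindenstrauss spaces. Distinct extreme points of the unit ball of $L_1(\mu)$ are at distance $2$.

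Finite injectivity will be used in the following form.

\begin{lemma}\label{lem:select}
Let $X$ be finitely injective and let $E\subseteq X$ be finite-dimensional. Let $y_i\in E$, $x_i\in B_E$ and $R_i\geq0$, for $i$ in an arbitrary set. Suppose that a function $h:B_{X^*}\to[-1,1]$ satisfies
$$|h(f)-f(y_i)|\leq R_i(1-|f(x_i)|)$$
for all $i$ and all $f\in B_{X^*}$. Then there is $w\in B_X$ such that the same inequalities hold with $f(w)$ in place of $h(f)$.
\end{lemma}

\begin{proof}
Regard $X$ as a subspace of $\ell_\infty(B_{X^*})$. The inequalities say precisely that $\|h-y_i\pm R_ix_i\|\leq R_i$. Extend the inclusion $E\to X$ to a contraction $E+\R h\to X$, and let $w$ be the image of $h$.
\end{proof}

The next fact is well known for the separable \Gur\ space.

\begin{lemma}\label{lem:extreme}
If $X$ is a strong \Gur\ space, then the extreme points of $B_{X^*}$ are weak-star dense in $B_{X^*}$.
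\end{lemma}

\begin{proof}
Let $f\in B_{X^*}$ and let $E\subseteq X$ be finite-dimensional. There is $w\in X$ such that $\|x+sw\|=\max\{\|x\|,|f(x)+s|\}$ for all $x\in E$ and $s\in\R$. Take an extreme point $e$ of $B_{X^*}$ with $e(w)=1$. For $x\in B_E$ we have $\|x+(1-f(x))w\|=1$, whence $e(x)\leq f(x)$. So $e=f$ on $E$.
\end{proof}

We also need a variant of the construction of Hahn--Banach extension operators given by Sims and Yost \cite{sy}, which rests on Lindenstrauss' compactness argument. Here the prescribed part of the range may be nonseparable.

\begin{lemma}\label{lem:ideal}
Let $S:X\to Z$ be an operator, with $Z$ separable. Then there are a separable subspace $X_0$ of $X$ and a linear isometry $\varphi:X_0^*\to X^*$ such that $\varphi(g)|_{X_0}=g$ for every $g\in X_0^*$, and $\varphi(f|_{X_0})=f$ for every $f\in S^*(Z^*)$.
\end{lemma}

\begin{proof}
Let $E\subseteq X$ be finite-dimensional and $k\in\N$. To each $k$-tuple $(y_i)$ in $X$ which is linearly independent over $E$, attach the norm $(x,s)\mapsto\|x+\sum s_iy_i\|$ on $E\times\R^k$ and the point $(Sy_i)\in Z^k$. These data range over a separable metric space, so countably many tuples give a dense set of them. A closing-off argument yields finite-dimensional subspaces $E_1\subseteq E_2\subseteq\cdots$ such that $X_0=\overline{\bigcup E_n}$ contains such a countable set of tuples for every $E_n$ and every $k$.

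Consequently, for every $n$ and every finite-dimensional $F$ with $E_n\subseteq F\subseteq X$, there is $R_{F,n}:F\to X_0$ which is the identity on $E_n$ and satisfies $\|R_{F,n}\|\leq1+1/n$ and $\|SR_{F,n}-S|_F\|\leq1/n$. Put $\varphi(g)(x)=\lim g(R_{F,n}x)$, along an ultrafilter refining the order filter on the pairs $(F,n)$. This operator has the required properties.
\end{proof}

Let $X_0$ be a separable Lindenstrauss space and fix a dense sequence in it. Let $H$ be the set of extreme points of $B_{X_0^*}$ whose first nonzero value on this sequence is positive. It is a weak-star Borel set, and it contains exactly one of each pair of opposite extreme points. Denote by $M(H)$ the space of finite signed Borel measures on $H$, and define $b:M(H)\to X_0^*$ by $b(m)(x)=\int_He(x)\,dm(e)$. The following lemma is essentially contained in \cite{laz,ll}.

\begin{lemma}\label{lem:choquet}
The map $b$ is a surjective isometry. If $C\subseteq H$ is weak-star compact and $\theta:C\to\R$ is continuous, then there is a contraction $U:\ell_2^2\to X_0$ such that
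$$e(U(s,t))=s\cos\theta(e)+t\sin\theta(e)\qquad(e\in C).$$
\end{lemma}

\begin{proof}
By Choquet's theorem, each $g\in X_0^*$ equals $b(m)$ for some $m$ with $\|m\|\leq\|g\|$. Lazar's theorem \cite{laz} says that two maximal probability measures on $B_{X_0^*}$ with the same barycentre have the same odd part, and this means that $b$ is injective. So $b$ is a surjective isometry.

The adjoint of the restriction map $q:X_0\to C(C)$ is $b|_{M(C)}$. Hence $q$ is a metric surjection and $(\ker q)^\perp=b(M(C))$ is an $L$-summand. That is, $\ker q$ is an $M$-ideal. A contraction from a finite-dimensional space into the quotient by an $M$-ideal has a contractive lifting, by the Ando--Choi--Effros theorem \cite[Theorem II.2.1]{hww}. Apply this to $(s,t)\mapsto s\cos\theta+t\sin\theta$.
\end{proof}

We close this section with a system of coordinates, modelled on the representing matrices of Lazar and Lindenstrauss \cite{ll}. Fix a set $\Lambda$, possibly empty, and an infinite set $\Gamma$ with $|\Lambda|\leq|\Gamma|$. Put $T_0=\Lambda$. Let $T_{n+1}$ be a set of new symbols $t=(n,a,\gamma)$, where $\gamma\in\Gamma$ and $a$ is a finitely supported rational function on $T_0\cup\dots\cup T_n$ with $\sum_s|a(s)|\leq1$. We write $a_t=a$. Set $T=\bigcup_nT_n$ and $T^+=T\setminus\Lambda$, so that $|T|=|\Gamma|$.

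Let $\mathcal A$ be the set of all finitely supported rational functions on $T$ with $\sum_s|a(s)|\leq1$, regarded as functionals on $\ell_\infty(T)$. Each $a\in\mathcal A$ equals $a_t$ for $|\Gamma|$ many $t\in T^+$. The \emph{defect} of $x\in\ell_\infty(T)$ is the function
$$\partial x(t)=x(t)-a_t(x)\qquad(t\in T^+).$$
By induction on the levels $T_n$, the vector $x$ is determined by $x|_\Lambda$ and $\partial x$. Each $v\in\ell_\infty(\Lambda)$ has a unique extension $jv$ with zero defect, and $\|jv\|=\|v\|$. For $t\in T^+$, let $e_t$ be the vector which vanishes on $\Lambda$ and whose defect is the indicator of $\{t\}$. For $n\geq1$ and finitely supported $c$ we have
\begin{equation}\label{eq:c0}
\Big\|\sum_{t\in T_n}c(t)e_t\Big\|=\max_{t\in T_n}|c(t)|.
\end{equation}
Indeed, this vector vanishes on the lower levels and equals $c$ on $T_n$, and each later coordinate is an absolutely convex combination of earlier ones.

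\begin{lemma}\label{lem:coord}
Let $E\subseteq\ell_\infty(T)$ be finite-dimensional and let $F\supseteq E$ be a finite-dimensional normed space. Let $D$ be the set of those $g\in B_{F^*}$ which agree on $E$ with a member of $\mathcal A$.
\begin{enumerate}
\item $D$ is dense in $B_{F^*}$.
\item Let $N\subseteq T^+$ contain the support of $\partial x$ for every $x\in E$, let $D_0\subseteq D$, and suppose that $|N|,|D_0|<|\Gamma|$. Let $u_0:F\to\ell_\infty(\Lambda)$ extend the map $x\mapsto x|_\Lambda$ of $E$, with $\|u_0\|\leq c$ and $c\geq1$. Then there are a set $N'$ with $|N'|=|D_0|$ and an operator $u:F\to\ell_\infty(T)$, equal to the identity on $E$, such that for every $y\in F$ we have $(uy)|_\Lambda=u_0y$, the defect of $uy$ is supported in $N\cup N'$, and
$$\sup_{g\in D_0}|g(y)|\leq\|uy\|\leq c\|y\|.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coordinate functionals $\delta_t$ norm $E$, so $\mathcal A|_E$ is dense in $B_{E^*}$. The restriction map $F^*\to E^*$ is open. Hence $D$ meets every nonempty open subset of the interior of $B_{F^*}$.

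(2) Choose distinct points $t_g\in T^+\setminus N$, for $g\in D_0$, with $a_{t_g}|_E=g|_E$, and let $N'$ be the set of these points. We define the coordinates $u_t\in F^*$ of $u$ by induction on the levels. For $t\in\Lambda$, use $u_0$. For $t\in N$, take a Hahn--Banach extension of $\delta_t|_E$. For $t=t_g$, take $u_t=g$. For every other $t$, put $u_t=\sum_sa_t(s)u_s$. Since $\delta_t|_E=a_t|_E$ for $t\in T^+\setminus N$, induction gives $u_t|_E=\delta_t|_E$ and $\|u_t\|\leq c$ for all $t$. The remaining assertions follow from the definition.
\end{proof}

\section{Main results}\label{sec:main}

We begin with the possible densities of strong \Gur\ spaces.

\begin{theorem}\label{th:density}
Let $\kappa$ be an infinite cardinal. Assume that $\kappa\leq\aleph_\omega$ or that SCH holds. The following assertions are equivalent:
\begin{enumerate}
\item There is a strong \Gur\ space of density $\kappa$.
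\item $\kappa\geq\cont$, and $\kappa$ is not a strong limit cardinal of countable cofinality.
\end{enumerate}
The implication {\rm(1)$\Rightarrow$(2)} holds for every $\kappa$ in ZFC.
\end{theorem}

So, if $\cont<\aleph_\omega$, there is a strong \Gur\ space of density $\aleph_\omega$ exactly when $2^{\aleph_n}>\aleph_\omega$ for some $n$. This fails under the generalised continuum hypothesis. It holds when $\cont=\aleph_1$ and $2^{\aleph_1}=\aleph_{\omega+1}$, which is consistent by Easton's theorem.

The necessity depends on the following lemma. As in \cite{byh,cgk}, the starting point is the Euclidean plane. The new feature is that an arbitrary bounded sequence of vectors can be glued into a single vector, although the hypothesis concerns only finite-dimensional subspaces. Put
$$p_n=\Big(\cos\frac1n,\sin\frac1n\Big)\in\ell_2^2\qquad(n\geq1).$$

\begin{lemma}\label{lem:glue}
There are positive constants $C_n$ with the following property. Let $X$ be finitely injective, let $U:\ell_2^2\to X$ be a contraction and put $x_n=Up_n$. Then, for every sequence $(y_n)$ in $B_X$, there is $w\in B_X$ such that
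$$|f(w-y_n)|\leq C_n(1-|f(x_n)|)\qquad(n\geq1,\ f\in B_{X^*}).$$
\end{lemma}

\begin{proof}
Choose $R_n\geq1$ such that $\|p_n\pm p_m\|\leq2-1/R_n$ for all $m\neq n$. Write $d_n(f)=1-|f(x_n)|$ for $f\in B_{X^*}$. Then
\begin{equation}\label{eq:sep}
d_n(f)+d_m(f)\geq1/R_n\qquad(m\neq n).
\end{equation}

We first localise each $y_n$. Fix $n$ and put $h(f)=f(y_n)\max\{0,1-R_nd_n(f)\}$. Then $|h(f)-f(y_n)|\leq R_nd_n(f)$, and \eqref{eq:sep} gives $|h(f)|\leq R_nd_m(f)$ for $m\neq n$. Lemma \ref{lem:select}, with $E=U(\ell_2^2)+\R y_n$, provides $u_n\in B_X$ such that
$$|f(u_n-y_n)|\leq R_nd_n(f),\qquad|f(u_n)|\leq R_nd_m(f)\quad(m\neq n).$$

Next we store the whole sequence in one vector. Let $\eta_n=2^{-n}/R_n$ and $z=\sum_n\eta_nu_n$. For every $m$,
\begin{equation}\label{eq:store}
|f(z-\eta_my_m)|\leq\sum_n\eta_nR_nd_m(f)=d_m(f).
\end{equation}

Finally we undo the scaling. By \eqref{eq:sep}, for each $f$ there is at most one $m$ with $R_md_m(f)<1/2$. Define $k(f)=f(y_m)$ if there is such an $m$, and $k(f)=0$ otherwise. In either case $|k(f)-f(y_n)|\leq4R_nd_n(f)$ for every $n$. By \eqref{eq:store},
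$$|k(f)-f(z/\eta_n)|\leq(4R_n+1/\eta_n)d_n(f).$$
All the vectors $z/\eta_n$ and $x_n$ lie in $U(\ell_2^2)+\R z$. So Lemma \ref{lem:select} gives $w\in B_X$ satisfying these inequalities with $f(w)$ in place of $k(f)$. Using \eqref{eq:store} again, we get the assertion with $C_n=4R_n+2/\eta_n$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $X$ be a strong \Gur\ space.
\begin{enumerate}
\item $\ell_\infty$ is a quotient of $X$. In particular, $\dens(X)\geq\cont$.
\item If $\mu$ is an uncountable strong limit cardinal of countable cofinality and $\dens(X)\geq\mu$, then $\dens(X)\geq2^\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an isometric embedding $U:\ell_2^2\to X$ and put $x_n=Up_n$.

(1) Choose $f_n\in B_{X^*}$ with $f_n(x_n)=1$. Given scalars $|s_n|\leq1$, Lemma \ref{lem:glue} with $y_n=s_nx_n$ gives $w\in B_X$ with $f_n(w)=s_n$ for all $n$. Hence $x\mapsto(f_n(x))$ maps $B_X$ onto $B_{\ell_\infty}$.

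(2) Let $A_n$ be the set of extreme points of $B_{X^*}$ in the slice
$$S_n=\{f\in B_{X^*}:C_n(1-f(x_n))<1/4\}.$$
By Lemma \ref{lem:extreme}, $A_n$ is weak-star dense in $S_n$. Since $S_n$ has nonempty norm interior, $A_n$ separates the points of $X$. Thus $\mu\leq|X|\leq|\R^{A_n}|$, and so $|A_n|\geq\mu$, because $\mu$ is an uncountable strong limit.

Put $q_n(y)=\sup_{e\in A_n}|e(y)|$. Let $Y_n$ be a maximal subset of $B_X$ such that $q_n(y-y')>3/4$ for distinct $y,y'\in Y_n$. We claim that $|Y_n|\geq\mu$. Otherwise $|\R^{Y_n}|<\mu$, and two distinct points $e,e'\in A_n$ agree on $Y_n$. By maximality, $|(e-e')(y)|\leq3/2$ for every $y\in B_X$. This contradicts $\|e-e'\|=2$.

For each $(y_n)\in\prod_nY_n$, Lemma \ref{lem:glue} gives $w\in B_X$ with $q_n(w-y_n)\leq1/4$ for all $n$. Different sequences give vectors at distance greater than $1/4$. Therefore $\dens(X)\geq\mu^\omega=2^\mu$.
\end{proof}

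For the converse we embed finitely injective spaces into strong \Gur\ spaces. Castillo and Moreno \cite{cm} characterised the former as the $1$-complemented subspaces of the latter. What we need is control on the size of the complement.

\begin{proposition}\label{prop:embed}
Let $\lambda$ be an infinite cardinal with $\lambda^\omega=\lambda$, and let $V$ be a finitely injective subspace of $\ell_\infty(\lambda)$. Then there is a strong \Gur\ space $X$ and a contractive projection on $X$ whose range is isometric to $V$ and whose kernel has density $\lambda$.
\end{proposition}

\begin{proof}
Use the coordinates of Section \ref{sec:prelim} with $\Lambda=\Gamma=\lambda$, and define
$$X=\{x\in\ell_\infty(T):x|_\Lambda\in V\text{ and }\partial x\text{ has countable support}\}.$$
This is a closed subspace, and $x\mapsto j(x|_\Lambda)$ is a contractive projection of $X$ onto $jV$. An element of the kernel is determined by its defect, so the kernel has cardinality at most $\lambda^\omega=\lambda$. By \eqref{eq:c0}, its density is exactly $\lambda$.

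Let $E\subseteq X$ and $F\supseteq E$ be finite-dimensional. The defects of the elements of $E$ are supported in one countable set $N$. The map $x\mapsto x|_\Lambda$ of $E$ extends to a contraction $u_0:F\to V$. Apply Lemma \ref{lem:coord} with $c=1$ and with a countable set $D_0$ which is dense in $B_{F^*}$. The resulting operator is an isometric embedding of $F$ into $X$ and is the identity on $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:density}]
The implication (1)$\Rightarrow$(2) follows from Proposition \ref{prop:lower}. Assume (2). If $\kappa$ has uncountable cofinality, then $\kappa^\omega=\kappa$, and we apply Proposition \ref{prop:embed} with $\lambda=\kappa$ and $V=\{0\}$.

Suppose that $\kappa$ has countable cofinality. Then $\kappa>\cont$, and $2^\nu\geq\kappa$ for some $\nu<\kappa$. Choose successor cardinals
$$\max\{\nu,\cont\}<\lambda<\kappa_1<\kappa_2<\cdots,\qquad\sup_n\kappa_n=\kappa.$$
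We have $\lambda^\omega=\lambda$ and $\kappa_n^\omega=\kappa_n\leq2^\lambda$.

For each $n$ there is a finitely injective subspace $V_n$ of $\ell_\infty(\lambda)$ of density $\kappa_n$. To see this, start with the closed span of the indicators of $\kappa_n$ distinct subsets of $\lambda$. Build an increasing $\omega_1$-chain of closed subspaces of cardinality $\kappa_n$ as follows. Given one member, each operator from a finite-dimensional space $E$ into it has a norm-preserving extension, with values in $\ell_\infty(\lambda)$, to each finite-dimensional $F\supseteq E$. Up to isometry there are only $\kappa_n$ such extension problems, and we put the range of one solution of each into the next member. At limit stages we take the closure of the union. The union $V_n$ of the chain is closed and finitely injective.

Let $V=(\bigoplus_nV_n)_{c_0}\subseteq\ell_\infty(\N\times\lambda)$, a space of density $\kappa$. The components of an operator from a finite-dimensional space into $V$ tend to zero in norm. Extending each with the same norm, we see that $V$ is finitely injective. Proposition \ref{prop:embed} now gives a strong \Gur\ space of density $\kappa$.
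\end{proof}

We turn to rotund renormings. The space in Proposition \ref{prop:embed} uses new coordinates for each extension problem. The next construction solves all of them on the same countable set of coordinates.

\begin{theorem}\label{th:linfty}
There is a closed subspace of $\ell_\infty$ which is a strong \Gur\ space. In particular, there is a strong \Gur\ space with an equivalent rotund norm.
\end{theorem}

\begin{proof}
By the Hewitt--Marczewski--Pondiczery theorem, there are functions $\tau_\xi:\N\to[0,1]$, for $\xi<\cont$, such that the points $(\tau_\xi(n))_{\xi<\cont}$, $n\in\N$, are dense in $[0,1]^{\cont}$. Consider the pairs $(E,F)$, where $E\subseteq\ell_\infty$ is finite-dimensional and $F$ is $E\oplus\R$ with a norm extending that of $E$. There are $\cont$ of them. List them as $(E_\xi,F_\xi)_{\xi<\cont}$, with each pair appearing cofinally often.

We construct an increasing chain $(X_\xi)_{\xi<\cont}$ of closed subspaces of $\ell_\infty$ such that
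\begin{equation}\label{eq:dense}
\big\{\big(\delta_n|_{X_\xi},(\tau_\eta(n))_{\eta\geq\xi}\big):n\in\N\big\}\text{ is dense in }(B_{X_\xi^*},w^*)\times[0,1]^{[\xi,\cont)}.
\end{equation}
Start with $X_0=\{0\}$. At a limit ordinal $\xi$, let $X_\xi$ be the closure of the union of the earlier spaces. The weak-star topology of $B_{X_\xi^*}$ is determined by that union, and a basic open set involves only finitely many vectors. So \eqref{eq:dense} is preserved.

Suppose that $X_\xi$ has been defined, and write $(E,F)=(E_\xi,F_\xi)$. If $E\not\subseteq X_\xi$, put $X_{\xi+1}=X_\xi$. Otherwise, identify $F^*$ with $E^*\times\R$. For $g\in B_{E^*}$, the set $\{r:(g,r)\in B_{F^*}\}$ is a nonempty interval $[l(g),u(g)]$. The function $l$ is convex and $u$ is concave, so both are continuous on the interior of $B_{E^*}$. Put
$$Q=\{(f,r)\in B_{X_\xi^*}\times\R:(f|_E,r)\in B_{F^*}\}.$$
This is a weak-star compact, convex and symmetric subset of $(X_\xi\oplus\R)^*$. The map
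$$\Phi(f,s)=\big(f,(1-s)\,l(f|_E)+s\,u(f|_E)\big)$$
sends $B_{X_\xi^*}\times[0,1]$ onto $Q$. It is weak-star continuous at each point with $\|f|_E\|<1$. The images of these points cover $\rho Q$ for every $0<\rho<1$, so they are dense in $Q$. It follows that the preimage under $\Phi$ of a nonempty relatively open subset of $Q$ has nonempty interior.

Define $w\in\ell_\infty$ by $\Phi(\delta_n|_{X_\xi},\tau_\xi(n))=(\delta_n|_{X_\xi},w(n))$. By \eqref{eq:dense} and the preceding observation, the points
$$\big(\delta_n|_{X_\xi},w(n),(\tau_\eta(n))_{\eta>\xi}\big),\qquad n\in\N,$$
are dense in $Q\times[0,1]^{(\xi,\cont)}$. In particular,
\begin{equation}\label{eq:norm}
\|x+sw\|=\max_{(f,r)\in Q}|f(x)+sr|\qquad(x\in X_\xi,\ s\in\R).
\end{equation}
Since $Q$ contains a point $(0,r)$ with $r\neq0$, we have $w\notin X_\xi$. Put $X_{\xi+1}=X_\xi+\R w$. By \eqref{eq:norm} and the bipolar theorem, its dual ball is $Q$, so \eqref{eq:dense} holds at $\xi+1$. By the Hahn--Banach theorem, restriction maps $Q$ onto $B_{F^*}$. Hence $(x,s)\mapsto x+sw$ is an isometric embedding of $F$.

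Let $X=\bigcup_{\xi<\cont}X_\xi$. As $\cont$ has uncountable cofinality, $X$ is closed. Every pair $(E,F)$ with $E\subseteq X$ is treated at some stage where $E\subseteq X_\xi$. Adding one dimension at a time, we conclude that $X$ is a strong \Gur\ space. Finally, $(\|x\|^2+\sum_n2^{-n}x(n)^2)^{1/2}$ is an equivalent rotund norm.
\end{proof}

Our last goal in this section concerns projections. A strong \Gur\ space may contain a complemented copy of $c_0$ \cite{accgm}. Moreover, Castillo and Sim\~oes \cite{cs} found a space of universal disposition for finite-dimensional \emph{polyhedral} spaces with the separable complementation property. The next theorem shows that this cannot happen for the class of all finite-dimensional spaces. The passage to pairwise singular measures follows an idea of Rosenthal \cite{ros}. The final oscillation argument is in the spirit of Seever's work on $F$-spaces \cite{see}, with Lemma \ref{lem:glue} in place of the separation of cozero sets.

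\begin{theorem}\label{th:quotients}
Let $X$ be a finitely injective space, for instance a strong \Gur\ space. If $Z$ is separable and $S:X\to Z$ is an operator, then $S^*(Z^*)$ is norm separable. In particular, every separable quotient of $X$ has separable dual.
\end{theorem}

\begin{proof}
The set $K=S^*(B_{Z^*})$ is weak-star compact and metrizable. Suppose that it is not norm separable. Then there are $\eta>0$ and $(f_\alpha)_{\alpha<\omega_1}\subseteq K$ with $\|f_\alpha-f_\beta\|>20\eta$ for $\alpha\neq\beta$. We shall find a weak-star convergent sequence of these functionals which oscillates at a point of $X$.

Take $X_0$ and $\varphi$ from Lemma \ref{lem:ideal}. Then $X_0^*$ is isometric to a $1$-complemented subspace of the $L_1$-space $X^*$, so $X_0$ is a Lindenstrauss space. Let $H$ and $b$ be as in Lemma \ref{lem:choquet}. The map $r=\varphi\circ b:M(H)\to X^*$ is an isometric embedding, and $f_\alpha=r(m_\alpha)$ for some $m_\alpha\in M(H)$.

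\emph{Step 1: singular parts.} Let $L_\alpha$ be the band of $M(H)$ generated by $\{m_\beta:\beta<\alpha\}$. It is norm separable, and $L_\alpha=\overline{\bigcup_{\beta<\alpha}L_\beta}$ for limit $\alpha$. Write $m_\alpha=\rho_\alpha+\sigma_\alpha$, with $\rho_\alpha\in L_\alpha$ and $\sigma_\alpha$ singular to $L_\alpha$. Since $\sigma_\alpha\in L_{\alpha+1}$, the measures $\sigma_\alpha$ are pairwise singular.

For limit $\alpha$, the measure $\rho_\alpha$ is at distance less than $\eta$ from a member of a fixed countable dense subset of some $L_\beta$ with $\beta<\alpha$. By the pressing down lemma, one measure $\rho$ serves for all $\alpha$ in an uncountable set $A$. Thus
\begin{equation}\label{eq:approx}
\|f_\alpha-r(\rho)-r(\sigma_\alpha)\|<\eta\qquad(\alpha\in A).
\end{equation}
It follows that $\|\sigma_\alpha\|+\|\sigma_\beta\|>18\eta$ for distinct $\alpha,\beta\in A$. After discarding at most one index, $\|\sigma_\alpha\|>9\eta$ for all $\alpha\in A$.

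\emph{Step 2: a common compact set.} For $\alpha\in A$ choose a compact set $H_\alpha\subseteq H$ with $|\sigma_\alpha|(H\setminus H_\alpha)<\eta$. The pairs $(f_\alpha,H_\alpha)$ lie in the product of $K$ with the hyperspace of compact subsets of $(B_{X_0^*},w^*)$, which is separable and metrizable. Hence there are distinct $\alpha,\alpha_1,\alpha_2,\ldots\in A$ such that $f_{\alpha_n}\to f_\alpha$ weak-star and $H_{\alpha_n}\to H_\alpha$ in the Hausdorff metric. The set $C=H_\alpha\cup\bigcup_nH_{\alpha_n}$ is a compact subset of $H$. From now on we write $f_n$ and $\sigma_n$ for $f_{\alpha_n}$ and $\sigma_{\alpha_n}$.

\emph{Step 3: separated supports.} By singularity and regularity, there are pairwise disjoint compact sets $K_n^+,K_n^-\subseteq C$, $n\geq1$, such that $\sigma_n$ is nonnegative on $K_n^+$, nonpositive on $K_n^-$, and $|\sigma_n|(H\setminus K_n)<2\eta$, where $K_n=K_n^+\cup K_n^-$. Passing to a subsequence, we may assume that the restrictions of $|\sigma_n|$ to $C$ converge weak-star in $C(C)^*$ to a measure $\nu$. We have $\nu(K_n)\to0$, and $\limsup_m|\sigma_m|(B)\leq\nu(B)$ for every closed $B\subseteq C$. So we may choose inductively a further subsequence and relatively open sets $O_n\supseteq K_n$ of $C$ such that
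$$\nu(\overline{O_n})<2^{-n}\eta,\qquad|\sigma_m|(O_n)<2^{-n}\eta\quad(m>n).$$
Replace $K_m^\pm$ by $K_m^\pm\setminus\bigcup_{n<m}O_n$. Now
\begin{equation}\label{eq:mass}
|\sigma_n|(H\setminus K_n)<3\eta,\qquad|\sigma_n|(K_n)>6\eta.
\end{equation}
Put $D_{2n-1}=K_n^+$ and $D_{2n}=K_n^-$. Each $D_k$ is disjoint from the closure of the union of the others. The function equal to $1/k$ on $D_k$, and to $0$ at the other points of $\overline{\bigcup_kD_k}$, is therefore continuous. Extend it to a continuous function $\theta$ on $C$.

\emph{Step 4: oscillation.} Let $U:\ell_2^2\to X_0$ be given by Lemma \ref{lem:choquet} for this $\theta$, and put $x_k=Up_k$. Then $e(x_k)=1$ for every $e\in D_k$. Let $s_{2n-1}=(-1)^n$ and $s_{2n}=-(-1)^n$. By Lemma \ref{lem:glue} with $y_k=s_kx_k$, there is $w\in B_X$ such that $f(w)=s_k$ whenever $f\in B_{X^*}$ and $f(x_k)=1$. This applies to $f=r(m)$ for every probability measure $m$ on $D_k$. Consequently,
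$$r(\sigma_n|_{K_n})(w)=(-1)^n|\sigma_n|(K_n).$$
By \eqref{eq:approx} and \eqref{eq:mass},
$$(-1)^n\big(f_n-r(\rho)\big)(w)>6\eta-3\eta-\eta=2\eta$$
for every $n$. This contradicts the convergence of $(f_n(w))$.
\end{proof}

\begin{corollary}\label{cor:scp}
No strong \Gur\ space has the separable complementation property. In particular, no strong \Gur\ space of density $\aleph_1$ is isomorphic to a space with a PRI.
\end{corollary}

\begin{proof}
A strong \Gur\ space contains $\ell_1$ isometrically, as one sees by embedding $\ell_1^n$ successively. A separable space containing $\ell_1$ has nonseparable dual, so it cannot be complemented, by Theorem \ref{th:quotients}. A space of density $\aleph_1$ with a PRI has the separable complementation property, which is an isomorphic invariant.
\end{proof}

The restriction on the density in the second assertion cannot be removed in ZFC.

\begin{example}\label{ex:pri}
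Assume that $\cont<\aleph_\omega$ and that $\aleph_\omega$ is not a strong limit. The strong \Gur\ space of density $\kappa=\aleph_\omega$ obtained in the proof of Theorem \ref{th:density} is isomorphic to
$$W\oplus_\infty\Big(\bigoplus_nV_n\Big)_{c_0},$$
where $\dens(W)=\lambda<\kappa_1$ and $\dens(V_n)=\kappa_n$. Let $Q_n$ be the natural projection onto $W\oplus V_1\oplus\dots\oplus V_n$. Put $P_\alpha=0$ for $\alpha\leq\kappa_1$, $P_\alpha=Q_n$ for $\kappa_n<\alpha\leq\kappa_{n+1}$, and $P_\kappa=I$. This family is a PRI on the displayed space.
\end{example}

\section{\Gur\ spaces and weakly compact generation}\label{sec:wcg}

The obstructions of the previous section come from the exactness of the embeddings. For \Gur\ spaces it is enough to allow finitely many defects in the construction of Proposition \ref{prop:embed}, and the resulting spaces are much more regular. For separable spaces, the existence of a $1$-complemented embedding as in the next theorem goes back to Wojtaszczyk \cite{woj}.

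\begin{theorem}\label{th:wcg}
Let $V$ be a Lindenstrauss space, possibly $\{0\}$, and let $\kappa\geq\dens(V)$ be an infinite cardinal. There is a \Gur\ space $G$ of density $\kappa$ and a contractive projection on $G$ whose range is isometric to $V$ and whose kernel is Hilbert generated. If $V=\{0\}$, then $G$ is Hilbert generated and has a monotone transfinite Schauder basis of length $\kappa$.
\end{theorem}

\begin{proof}
Embed $V$ isometrically in $\ell_\infty(\Lambda)$ with $|\Lambda|\leq\kappa$, taking $\Lambda=\emptyset$ if $V=\{0\}$. Use the coordinates of Section \ref{sec:prelim} with $|\Gamma|=\kappa$. Put
$$G_0=jV+\spann\{e_t:t\in T^+\},\qquad G=\overline{G_0}.$$
Thus $G_0$ consists of the vectors $x$ with $x|_\Lambda\in V$ and finitely supported defect. By \eqref{eq:c0}, $\dens(G)=\kappa$. The map $x\mapsto j(x|_\Lambda)$ is a contractive projection of $G$ onto $jV$, and its kernel is the closed span of the vectors $e_t$. By \eqref{eq:c0} again,
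$$c\longmapsto\sum_{n\geq1}2^{-n}\sum_{t\in T_n}c(t)e_t$$
is a bounded operator from $\ell_2(T^+)$ onto a dense subspace of this kernel.

We check that $G$ is a \Gur\ space. Let $E\subseteq G_0$ and $F\supseteq E$ be finite-dimensional, and let $\varepsilon>0$. The defects of the elements of $E$ are supported in a finite set. Since $V$ is a Lindenstrauss space, the map $x\mapsto x|_\Lambda$ of $E$ extends to $u_0:F\to V$ with $\|u_0\|\leq1+\varepsilon$. By Lemma \ref{lem:coord}(1), there is a finite $D_0\subseteq D$ with $\max_{g\in D_0}|g(y)|\geq(1-\varepsilon)\|y\|$ on $F$. Lemma \ref{lem:coord}(2) gives the required embedding of $F$ into $G_0$.

For a general $E\subseteq G$ we use the usual perturbation. Fix a projection $P$ of $F$ onto $E$, and choose $\sigma:E\to G_0$ close to the inclusion $\iota$. The norm $x\mapsto\|\sigma x\|$ of $E$ extends to a norm on $F$ close to the given one (see \cite[Section 1]{gk}). By the previous case, $\sigma$ extends to an almost isometric embedding $u:F\to G_0$. Then $u+(\iota-\sigma)P$ is the identity on $E$, and it is as close to being isometric as we wish.

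Suppose now that $V=\{0\}$. Each $t\in T$ depends, through the supports of the successive functionals $a_s$, on only finitely many points of lower levels. So we can enumerate $T=\{t_\xi:\xi<\kappa\}$ in such a way that each $t$ comes after the support of $a_t$. Let $x=\sum_\xi c_\xi e_{t_\xi}$ be a finite sum, let $\alpha<\kappa$, and put $x'=\sum_{\xi<\alpha}c_\xi e_{t_\xi}$. By induction, $x'(t_\xi)=x(t_\xi)$ for $\xi<\alpha$. Each later coordinate of $x'$ is an absolutely convex combination of earlier ones. Hence $\|x'\|\leq\|x\|$, and $(e_{t_\xi})_{\xi<\kappa}$ is a monotone transfinite Schauder basis of $G$.
\end{proof}

Taking $V=\{0\}$ and $\kappa=\aleph_1$ answers (7.3) and (7.5). We end with a consequence which shows how plentiful WCG \Gur\ spaces are.

\begin{corollary}
Every infinite-dimensional WCG space embeds isometrically into a WCG \Gur\ space of the same density.
\end{corollary}

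\begin{proof}
If $Y$ is WCG, then so is $V=C(B_{Y^*},w^*)$, by the theorem of Amir and Lindenstrauss \cite{al}. This is a Lindenstrauss space which contains $Y$ isometrically and has the same density. The space $G$ of Theorem \ref{th:wcg}, with $\kappa=\dens(Y)$, is the direct sum of two WCG spaces, so it is WCG.
\end{proof}

\end{document}
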